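\documentclass[11pt]{article}
\usepackage{a4wide,amsmath,amssymb,bm,hyperref}
\numberwithin{equation}{section}
\newcommand{\bL}{\mathbf{L}}
\newcommand{\bE}{\mathbf{E}}
\newcommand{\bP}{\mathbf{P}}
\newcommand{\bQ}{\mathbf{Q}}
\newcommand{\br}{\bm{\rho}}
\newcommand{\bo}{\bm{\omega}}
\newcommand{\p}{\partial}

\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\thispagestyle{empty}

\begin{center}
{\Large\textbf{Generalised scaling at all subleading orders and any coupling}}\\[14mm]
\textbf{Abstract}\\[4mm]
\end{center}

\noindent We consider $sl(2)$ operators of planar $\mathcal N=4$ SYM whose twist grows as the logarithm of the spin $M$. Within the asymptotic Bethe ansatz we show that every term in the $1/\log M$ expansion of the minimal dimension follows by differentiation and quadrature from the leading order twist and energy, viewed as functions of the coupling and the Fermi rapidity. This holds at any coupling and any density, and we give explicit formulas through order $1/\log^2M$. As a special case we obtain an exact expression for the length of the effective $O(6)$ model in terms of the twist two anomalous dimension and the mass gap. The formulas reproduce known gauge theory results and agree with the one-loop energy of the folded string.

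\newpage

\section{Introduction and summary}

Operators of large spin are among the few observables of planar $\mathcal N=4$ SYM that can be followed analytically from weak to strong coupling. The simplest are the $sl(2)$ operators $\mbox{Tr}(D^MZ^L)+\dots$, with spin $M$, twist $L$ and dimension $\Delta=M+L+\gamma$. At twist two
\begin{equation}\label{twist2}
\gamma_2=f(g)\Lambda+B(g),\qquad \Lambda=\log M+\gamma_E,\qquad g^2=\frac{\lambda}{16\pi^2},
\end{equation}
up to terms that vanish at large spin. Here $f$ is the universal scaling function \cite{BES} and $B$ is the virtual scaling function \cite{FZ,FGR1}. In the generalised scaling limit \cite{BGK,FTT,AM} one keeps $j=L/\Lambda$ fixed, and the minimal anomalous dimension expands as
\begin{equation}\label{expansion}
\gamma\simeq\Lambda F(g,j)+F^{(0)}(g,j)+\frac{F^{(1)}(g,j)}{\Lambda}+\frac{F^{(2)}(g,j)}{\Lambda^2}+\dots\,.
\end{equation}
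The leading term is governed by the FRS equation \cite{FRS}. This equation describes a sea of holes filling a rapidity interval $[-a,a]$, and it gives $j$ and $F$ as functions of $g$ and $a$.

The corrections $F^{(k)}$ obey further integral equations, which have been solved in three regimes. At small $j$, the function $F^{(0)}$ was computed through $j^5$ in \cite{FIR} and the first terms of the higher $F^{(k)}$ in \cite{FGR2}. For $j\sim g\gg1$ the corrections are known to one loop in the string expansion \cite{GRRT,GSSV}. The third regime is strong coupling with $j$ of the order of the mass gap $m\sim g^{1/4}e^{-\pi g}$, where $F$ is given by the $O(6)$ model \cite{AM,BK1}. Freyhult \cite{F} showed that the same model accounts for $F^{(0)}$ once $\log M$ is replaced by $R=\log\frac{2M}{g}+\dots$, and raised the question of the next order. The length $2R$ also appears in \cite{BB,FR,BR}, and in \cite{BR} the holes are shown to obey the $O(6)$ Bethe--Yang equations on a circle of that length. In these works $R$ is extracted from an auxiliary equation of BES type at large $g$.

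In this paper we determine the corrections for all $g$ and $j$ in terms of the leading order. No further integral equation has to be solved. Define
\begin{equation}
\mu=1+\frac{\p F}{\p j}\Big|_g,\qquad P=\frac{\p F}{\p g}\Big|_j,\qquad L_0=j,\qquad E_0=j+F.
\end{equation}
We regard these as functions of $(g,a)$ and denote partial derivatives in these variables by subscripts. A dot denotes $d/dg$. We find that the dimension is given parametrically by
\begin{equation}\label{main}
L=\Lambda L_0+L_1,\qquad
\Delta-M=\Lambda E_0+E_1-\frac{\xi^2\mu_a}{6\,\p_a(\Lambda L_0+L_1)}+\mathcal O(\Lambda^{-3}),
\end{equation}
where
\begin{align}
\xi^2&=\Big(\lim_{g\to0}\frac{2\pi g^2j_a}{F-j\p_jF}\Big)\exp\Big(2\int_0^g dg\,\frac{\mu_gj_g-4\mu_aj_a}{P}\Big),\label{xi}\\
\eta&=\frac{\dot B}{\dot f}-\frac8\pi\int_0^a da\,\frac{\xi^2(\mu_g^2-4\mu_a^2)}{P^2},\label{eta}\\
L_1&=2+\int_0^a da\,\Big(\eta j_a-\frac{8\xi^2\mu_g}{\pi P}\Big),\qquad
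E_1=2+B+\int_0^a da\,\mu\,\p_aL_1.\label{L1}
\end{align}
The virtual scaling function is itself fixed by the leading order, through $B=\mathcal O(g^4)$ and
\begin{equation}\label{Beq}
\frac{d}{dg}\frac{\dot B}{\dot f}=\frac{8}{\pi j_a}\Big[\p_g\Big(\frac{\mu_g}{\dot f}\Big)-\frac{4\mu_{aa}}{\dot f}\Big]\bigg|_{a=0}.
\end{equation}
Eliminating $a$ from \eqref{main} gives $F^{(0)}$, $F^{(1)}$ and $F^{(2)}$. In particular
\begin{equation}\label{F01}
F^{(0)}=E_1-\mu L_1,\qquad F^{(1)}=\Big(\frac{L_1^2}{2}-\frac{\xi^2}{6}\Big)\p_j^2F.
\end{equation}
Every higher $F^{(k)}$ follows from the same data by finitely many further differentiations and quadratures.

For the effective length of the $O(6)$ model the method gives two exact relations,
\begin{equation}\label{R}
R=\frac{1}{\dot f}\,\frac{d}{dg}\Big(\gamma_2-\frac8\pi\log m\Big),\qquad
\dot R=\frac{8}{\pi\dot f}\Big(\frac{\dot m^2}{m^2}-\pi^2\Big).
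\end{equation}
The result of \cite{F} is the leading term of $R$ at large $g$. Taken together, the two relations also form a differential equation connecting $f$, $B$ and $m$. To our knowledge \eqref{xi}--\eqref{Beq} and \eqref{R} are new.

Several ingredients come from earlier work. The reciprocity between two solutions is used for the BES kernel in \cite{BK1,FZ,F}. The dressed charge and the Casimir form of the last term in \eqref{main} are standard for Bethe ansatz ground states \cite{KBI}. For a single Fermi sea with a difference kernel, the operator $\p_a^2-\p_u^2$ is known to generate differential relations between observables \cite{Ris,BBV}, and differential equations in the coupling are known for Bessel determinants \cite{BelK}. The kernel of the holes is not of difference form. Our observation is that $2g$ can be treated as a second Fermi rapidity, and that the resulting relations close on the leading and subleading solutions.

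Our statements concern the asymptotic Bethe ansatz, and we do not analyse wrapping. We make the usual assumption that the leading order equation has a unique solution with positive density. Section 2 sets up the equations and Section 3 derives \eqref{main}--\eqref{F01}. Section 4 treats weak coupling, the $O(6)$ limit and the semiclassical string. The recursion for the higher orders and other technical steps are given in the appendices.

\section{An integral equation for all logarithmic orders}

The ground state has two holes of order $M$ and $L-2$ small holes $u_k$, placed symmetrically around the origin. With $\rho(u)$ the derivative of the counting function divided by $2\pi$, we have
\begin{equation}\label{quant}
\int_0^{u_k}du\,\rho(u)=k-\frac{L-1}{2},\qquad \hat\rho(t)\equiv\sum_{k=1}^{L-2}\cos(u_kt).
\end{equation}
Set $n=1/(e^t-1)$ and $s=e^{t/2}n$. Up to terms smaller than any power of $1/\Lambda$, the Bethe equations reduce to the linear equations of \cite{FRS,FGR2,F}. In Appendix A we bring them to the form
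\begin{align}
w_1(u)\equiv\int_0^\infty dt\,\cos(ut)\big[n\Phi_++(1+n)\Phi_-+s\hat\rho\,\big]&=2\Lambda, && |u|<2g,\label{e1}\\
w_2(u)\equiv\int_0^\infty dt\,\sin(ut)\big[(1+n)\Phi_+-n\Phi_-+s\hat\rho\,\big]&=0, && |u|<2g,\label{e2}\\
\pi\rho(u)+\int_0^\infty dt\,\cos(ut)\big[s\Phi_++s\Phi_-+n\hat\rho\,\big]&=2\Lambda, && u\in\mathbb R.\label{e3}
\end{align}
Integrals are Abel regularised at $t=\infty$. If an integrand behaves as $c/t$ at the origin, its integral means $\lim_{\epsilon\to0}(\int_\epsilon^\infty+c\log\epsilon)$.

The functions $\Phi_\pm$ are the even and odd parts of a Neumann series $\Phi(t)=\sum_{k\ge0}c_kJ_k(2gt)$ with exponentially decaying coefficients. Equivalently,
\begin{equation}\label{class}
\Phi_+(t)=\int_{-2g}^{2g}dv\,\phi_+(v)\cos(vt),\qquad \Phi_-(t)=\int_{-2g}^{2g}dv\,\phi_-(v)\sin(vt),
\end{equation}
where $\phi_+$ is even, $\phi_-$ is odd, and $\sqrt{4g^2-v^2}\,\phi_\pm(v)$ are analytic on $[-2g,2g]$. The twist and the energy are
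\begin{equation}\label{charges}
L=-\Phi(0),\qquad \gamma=2\Phi'(0),\qquad E\equiv\Delta-M=L+\gamma.
\end{equation}
The coupling enters these equations only as the endpoint of an interval.

Define $a$ by $\int_{-a}^a\rho\,du=L-2$. For an even function $h$ let $\sigma[h]=\sum_kh(u_k)-\int_{-a}^a\rho h\,du$. Then
\begin{equation}\label{rhohat}
\hat\rho(t)=\int_{-a}^a du\,\rho(u)\cos(ut)+\sigma[\cos(ut)],\qquad \hat\rho(0)=L-2\nu,
\end{equation}
with $\nu=1$. All effects of the discreteness of the holes are contained in $\sigma$.

We now set \eqref{quant} aside and treat $g$ and $a$ as independent variables. Equations \eqref{e1}--\eqref{rhohat} then form a linear system for $X=(\Phi,\rho)$. Its sources are two numbers $\Lambda$, $\nu$ and an even distribution $\sigma$ of compact support. The system is of Fredholm type, with a determinant that is analytic in $(g,a)$ and non-zero at $a=0$ (Appendix A). We work where the determinant is non-zero, which is the uniqueness assumption made above.

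Two solutions with $\sigma=0$ play a special role. The solution $X_0$ has $(\Lambda,\nu)=(1,0)$ and is the FRS solution. The solution $X_1$ has $(\Lambda,\nu)=(0,1)$. We collect their twists, energies and densities in two-component vectors,
\begin{equation}
\bL=(L_0,L_1),\qquad \bE=(E_0,E_1),\qquad \br(u)=(\rho_0(u),\rho_1(u)),
\end{equation}
and write $\mathbf A\wedge\mathbf C=A_0C_1-A_1C_0$. We will also need
\begin{equation}
\bo=\bE-\mu\bL,\qquad \bP=\bE_g-\mu\bL_g,
\end{equation}
whose first components are $\omega_0=F-j\p_jF$ and $P_0=P$. At $a=0$ there are no small holes, so
\begin{equation}\label{a0}
\bL|_{a=0}=(0,2),\qquad \bE|_{a=0}=(f,2+B).
\end{equation}

\section{Finite coupling analysis}

The derivative of a solution with respect to $g$ is in general too singular at $v=\pm2g$ to be of the form \eqref{class}. We therefore construct auxiliary solutions whose densities $\phi_\pm$ vanish at the endpoints. We call such solutions \emph{soft}. Their derivatives can be expanded in $X_0$ and $X_1$, and this gives the relations we need.

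\subsection{The dressed charges}

Replace the right hand sides of \eqref{e1} and \eqref{e2} by $2\Lambda-\alpha$ and $2\beta u$. Let $Y$ be a soft solution of the modified system, with sources $\alpha,\beta,\Lambda^Y,\nu^Y$ and $\sigma^Y=0$. Let $X$ be any solution of the original system.

Integrate the three equations for $X$ against $\phi_+^Y$, $\phi_-^Y$ and $\rho^Y$, the last over $[-a,a]$, and add them. Do the same with $X$ and $Y$ interchanged, this time including $\sigma$ in the last integration. The results are
\begin{equation}
S=-4\Lambda\nu^Y,\qquad S+\pi\sigma[\rho^Y]=\alpha L+\beta\gamma-4\Lambda^Y\nu.
\end{equation}
The same bilinear form $S$ appears in both, because the matrix of coefficients in \eqref{e1}--\eqref{e3} is symmetric. The terms without exponential decay in $t$ are finite Hilbert transforms of $\phi_\pm$. In these the order of integration may be changed, since $\phi^Y_\pm$ are bounded and $\phi_\pm\in L^p$ for $p<2$. Hence
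\begin{equation}\label{recip}
\alpha L+\beta\gamma=4\Lambda^Y\nu-4\nu^Y\Lambda+\pi\sigma[\rho^Y].
\end{equation}

If $\alpha=\beta=0$, choosing $X=X_0$ and $X=X_1$ gives $\nu^Y=\Lambda^Y=0$. Thus \emph{a soft solution with $\alpha=\beta=\sigma=0$ vanishes}. The linear map from $(\Lambda,\nu)$ to the two coefficients of the endpoint singularities of $\phi_\pm$ is therefore invertible. It follows that for each $(\alpha,\beta)$ there is exactly one soft solution with $\sigma=0$.

Let $Y^L$ and $Y^E$ be the soft solutions with $(\alpha,\beta)=(1,0)$ and $(1,1)$. For $Q=L,E$ let $q^Q(u)$ be $\pi$ times the density of $Y^Q$. Equation \eqref{recip} shows that the sources of $Y^Q$ are
\begin{equation}\label{sources}
\Lambda^Y=\tfrac14Q_1,\qquad \nu^Y=-\tfrac14Q_0,
\end{equation}
and that every solution of the original system satisfies
\begin{equation}\label{green}
Q=\Lambda Q_0+\nu Q_1+\sigma[q^Q].
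\end{equation}
Thus $q^L$ and $q^E$ are the dressed twist and the dressed energy of a hole. We define $\xi=q^L(a)$.

\subsection{Three Wronskian relations}

Write $\delta_{\pm a}=\delta(u-a)+\delta(u+a)$. By \eqref{rhohat}, the $a$-derivative of a solution with $\sigma=0$ is a solution with $\sigma=\rho(a)\delta_{\pm a}$. Applying \eqref{green} to $\p_aX_0$ and $\p_aX_1$ gives $\bQ_a=2q^Q(a)\br(a)$. Since $\p_aE_0=\mu\,\p_aL_0$, we obtain
\begin{equation}\label{da}
\bL_a=2\xi\,\br(a),\qquad q^E(a)=\mu\xi,\qquad \bE_a=\mu\bL_a.
\end{equation}
The combination $\p_aY^E-\mu\,\p_aY^L$ is soft and has $\alpha=\beta=\sigma=0$, so it vanishes. Consider $\varepsilon=q^E-\mu q^L$, which obeys $\varepsilon(a)=0$. The total $a$-derivative of this identity then reduces to
\begin{equation}\label{slope}
\varepsilon'(a)=\xi\mu_a.
\end{equation}

Next we differentiate in $g$. A soft $\Phi$ is a series in the functions $J_k(2gt)/t$ with $k\ge1$, and
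\begin{equation}\label{bessel}
\p_g\frac{J_k(2gt)}{t}=2J_k'(2gt),\qquad
\Big(\frac14\p_g^2+t^2\Big)\frac{J_k(2gt)}{t}=-\frac{J_k'(2gt)}{2g}+\frac{k^2}{4g^2}\frac{J_k(2gt)}{t}.
\end{equation}
Both right hand sides are of the form \eqref{class}. The kernels in \eqref{e1}--\eqref{e3} do not depend on $g$, so $\p_gY^Q$ solves the original system with $\sigma=0$. Its sources are the $g$-derivatives of \eqref{sources}. By uniqueness
\begin{equation}\label{dg}
\p_gq^Q(u)=-\frac\pi4\,\bQ_g\wedge\br(u).
\end{equation}
Setting $u=a$ and using \eqref{da}, we find the first two relations,
\begin{equation}\label{W12}
\bL_g\wedge\bL_a=-\frac8\pi\,\xi\xi_g,\qquad \bP\wedge\bL_a=-\frac8\pi\,\xi^2\mu_g.
\end{equation}

For the third relation we act on the equations for $Y^Q$ with
\begin{equation}
\Box=\tfrac14\p_g^2+\p_a^2-\p_u^2.
\end{equation}
On $\Phi$ and $\hat\rho$ the operator $-\p_u^2$ becomes multiplication by $t^2$. By \eqref{bessel} the new $\Phi$ is again of the form \eqref{class}. For the holes, two integrations by parts give
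\begin{equation}
(\p_a^2+t^2)\int_{-a}^a du\,\rho\cos(ut)=\int_{-a}^a du\,\cos(ut)\,(\p_a^2-\p_u^2)\rho+4\frac{d\rho(a)}{da}\cos(at).
\end{equation}
Hence $\Box Y^L$ solves the original system with $\sigma=\frac2\pi\xi_a\delta_{\pm a}$.

Let $N(g,a)$ be the value of $-\Phi(0)+2\Phi'(0)$ on $Y^L$. The term with $t^2$ does not contribute to $\Phi(0)$, $\Phi'(0)$ or $\hat\rho(0)$. Equation \eqref{green} with $Q=E$, applied to $\p_gY^L$, $\p_aY^L$ and $\Box Y^L$, therefore reads
\begin{equation}
N_g=\tfrac14\bE\wedge\bL_g,\qquad
N_a=\tfrac14\bE\wedge\bL_a+\tfrac2\pi\mu\xi^2,\qquad
\Box N=\tfrac14\bE\wedge\Box\bL+\tfrac4\pi\mu\xi\xi_a.
\end{equation}
Insert the first two equations in the third and use $\bE_a\wedge\bL_a=0$. What remains is $\frac1{16}\bE_g\wedge\bL_g+\frac2\pi\xi^2\mu_a=0$, that is
\begin{equation}\label{W3}
\bP\wedge\bL_g=-\frac{32}{\pi}\,\xi^2\mu_a.
\end{equation}

The relations \eqref{W12} and \eqref{W3} can be integrated. Any three vectors in two dimensions satisfy
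$\bP\,(\bL_g\wedge\bL_a)+\bL_g\,(\bL_a\wedge\bP)+\bL_a\,(\bP\wedge\bL_g)=0$, which here becomes
\begin{equation}\label{star}
\bP\,\p_g\log\xi=\mu_g\bL_g-4\mu_a\bL_a.
\end{equation}
The first component of \eqref{star} contains only $\xi$ and leading order quantities. It gives the exponential in \eqref{xi}.

Now let $\eta=P_1/P_0$. From \eqref{da} we have $\bP_a=\mu_g\bL_a-\mu_a\bL_g$, so
\begin{equation}
P^2\eta_a=\bP\wedge\bP_a=-\frac8\pi\,\xi^2(\mu_g^2-4\mu_a^2).
\end{equation}
With the initial values \eqref{a0} this is \eqref{eta}. The second relation in \eqref{W12} reads $P(\p_aL_1-\eta j_a)=-\frac8\pi\xi^2\mu_g$. Together with \eqref{da} and \eqref{a0} it gives \eqref{L1}. All these functions are meromorphic in $g$ and $a$, so an integration path can be deformed around a zero of a denominator, should one occur.

\subsection{The initial conditions}

It remains to find $\xi$ at $g=0$ and to determine $B(g)$.

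At weak coupling $\Phi(t)=-L+\mathcal O(g^2)$, and \eqref{e3} closes on itself,
\begin{equation}\label{oneloopeq}
\pi\rho(u)+\int_0^\infty dt\,n\hat\rho\cos(ut)=2\Lambda+L\int_0^\infty dt\,s\cos(ut).
\end{equation}
The solution $\rho_*=L_1\rho_0-L_0\rho_1$ has zero twist, $\Lambda=L_1$ and $\hat\rho_*(0)=2L_0$. Pairing it with an arbitrary solution of \eqref{oneloopeq}, as in Section 3.1, gives
\begin{equation}
\Big(2L_1-\int_0^\infty dt\,s\hat\rho_*\Big)L=4(\Lambda L_0+\nu L_1)+\pi\sigma[\rho_*].
\end{equation}
The case $\sigma=0$ shows that the bracket on the left equals $4$. Comparison with \eqref{green} then gives $q^L=\frac\pi4\rho_*$, and at $u=a$
\begin{equation}\label{LL}
\bL\wedge\bL_a=-\frac8\pi\,\xi^2\qquad (g=0).
\end{equation}
To leading order in $g$ we have $\bP=2(\bE-\bL)/g$ and $\mu_g=2(\mu-1)/g$. The second relation in \eqref{W12} and \eqref{LL} then imply $\bo\wedge\bL_a=0$ at order $g^2$. Since $\bo_a=-\mu_a\bL$, the product $\bo\wedge\bL$ is independent of $a$ at this order, and by \eqref{a0}
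\begin{equation}\label{Wone}
\bo\wedge\bL=16g^2+\mathcal O(g^4).
\end{equation}
Substituting $\bL_a=j_a\bo/\omega_0$ in \eqref{LL} gives $\xi^2=2\pi g^2j_a/\omega_0$ as $g\to0$. This is the prefactor in \eqref{xi}.

At $a=0$ we have $q^L=1$, while $q^E(u)\equiv\mathcal E(u)$ is the energy of a single hole. Here $\hat\rho=0$, so by \eqref{bessel} both $\p_gY^E$ and $(\p_g^2-4\p_u^2)Y^E$ are solutions with $\sigma=0$. Therefore
\begin{equation}\label{vac}
\dot{\mathcal E}=\frac\pi4\big(\dot B\rho_0-\dot f\rho_1\big),\qquad
\ddot{\mathcal E}-4\p_u^2\mathcal E=\frac\pi4\big(\ddot B\rho_0-\ddot f\rho_1\big)
\end{equation}
for all real $u$. Eliminating $\rho_1$ gives
\begin{equation}
\frac\pi4\,\rho_0\,\frac{d}{dg}\frac{\dot B}{\dot f}=\frac{d}{dg}\frac{\dot{\mathcal E}}{\dot f}-\frac{4\p_u^2\mathcal E}{\dot f}.
\end{equation}
The limit $a\to0$ of \eqref{da} and \eqref{slope} shows that $\mathcal E(0)=\mu$, $\p_u^2\mathcal E(0)=\mu_{aa}$ and $2\rho_0(0)=j_a$. Setting $u=0$ we obtain \eqref{Beq}. Its two integration constants are fixed by the one-loop result $\gamma_2=8g^2\Lambda+\mathcal O(g^4)$.

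\subsection{The anomalous dimension at finite coupling}

We now restore the quantisation condition \eqref{quant}. The density is $\rho=\Lambda\rho_0+\mathcal O(1)$ with $\rho_0>0$. In the variable $\int_0^u\rho$ the sum over holes is a midpoint sum, so the Euler--Maclaurin formula gives
\begin{equation}\label{EM}
\sigma[h]\simeq\sum_{k\ge1}\frac{2\,\mathsf B_{2k}(\frac12)}{(2k)!}\Big(\frac1\rho\p_u\Big)^{2k-1}h\,\Big|_{u=a}
=-\frac{h'(a)}{12\rho(a)}+\mathcal O(\Lambda^{-3}),
\end{equation}
where $\mathsf B_{2k}$ are Bernoulli polynomials. It follows that $\rho=\Lambda\rho_0+\rho_1+\mathcal O(1/\Lambda)$ and $L=\Lambda L_0+L_1+\mathcal O(1/\Lambda)$. Applying \eqref{green} to $E-\mu L$ and using \eqref{da} and \eqref{slope}, we find
\begin{equation}\label{legendre}
E=\mu L+\Lambda\omega_0+\omega_1-\frac{\xi^2\mu_a}{6\,\p_a(\Lambda L_0+L_1)}+\mathcal O(\Lambda^{-3}).
\end{equation}

Let $\bar a$ solve $L=\Lambda L_0+L_1$ exactly, so that $a-\bar a=\mathcal O(\Lambda^{-2})$. At fixed $L$ the first three terms of \eqref{legendre} have $a$-derivative $\mu_a(L-\Lambda L_0-L_1)$, which vanishes at $\bar a$. Replacing $a$ by $\bar a$ therefore changes \eqref{legendre} only at order $\Lambda^{-3}$. This proves \eqref{main}.

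To obtain \eqref{F01}, regard $\bo$ as a function of $\mu$, with $\p_\mu\bo=-\bL$. The stationary value of $\Lambda(\mu j+\omega_0)+\omega_1$ at fixed $j=L/\Lambda$ is
$\Lambda(j+F)+\omega_1+L_1^2\,\p_j^2F/(2\Lambda)+\dots$. The last term of \eqref{legendre} adds $-\xi^2\p_j^2F/(6\Lambda)$. The extension to all orders is given in Appendix B.

\section{Weak and strong coupling}

\subsection{The gauge theory expansion}

At one loop the result can be written in terms of $F(g,j)$ alone. Equation \eqref{Wone} reads $\omega_0L_1-jF^{(0)}=16g^2$. Since $\p_jF^{(0)}=-L_1\p_j^2F$ and $\p_j\omega_0=-j\,\p_j^2F$, it integrates to
\begin{equation}\label{oneloop}
F^{(0)}=(F-j\p_jF)\Big[2\log2-16g^2\int_0^j dj\,\frac{\p_j^2F}{(F-j\p_jF)^2}\Big]+\mathcal O(g^4)
\end{equation}
for all $j$. The constant follows from \eqref{a0} and the expansion $F=8g^2(1-j\log2+\frac{7\pi^2\zeta_3}{96}j^3+\dots)$ of \cite{FRS}.

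The authors of \cite{FIR} use the variable $(L-2)/\log M$, so their subleading function is $F^{(0)}+2\p_jF+\gamma_E\omega_0$. From \eqref{oneloop} this equals
\begin{equation}
8g^2\gamma_E+(2\log2+\gamma_E)(\omega_0-8g^2)+\frac{49\pi^4\zeta_3^2}{480}\,g^2j^5+\mathcal O(j^6).
\end{equation}
This agrees with their equation (2.15), where $g^2$ is twice ours.

Beyond one loop we can test \eqref{Beq}. At $a=0$ the leading order solution \cite{FRS,FIR} has $f=8g^2-\frac83\pi^2g^4+\dots$, $j_a=\frac4\pi(1-\pi^2g^2+\dots)$ and
\begin{align}
\mu&=1-f\log2+16\zeta_3g^4-\big(\tfrac83\pi^2\zeta_3+168\zeta_5\big)g^6+\dots,\nonumber\\
\mu_{aa}&=56\zeta_3g^2-\big(\tfrac{56}{3}\pi^2\zeta_3+1488\zeta_5\big)g^4+\dots\,.
\end{align}
The right hand side of \eqref{Beq} is then $-12\zeta_3g+(240\zeta_5-8\pi^2\zeta_3)g^3+\dots$, and
\begin{equation}
B=-24\zeta_3g^4+\big(\tfrac{16}{3}\pi^2\zeta_3+160\zeta_5\big)g^6+\dots,
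\end{equation}
which is the known three-loop virtual scaling function \cite{FRS,FIR}.

\subsection{The parameters of the $O(6)$ model}

At $a=0$ and for $|u|<2g$, the functions $\mathcal E$, $\rho_0$ and $\rho_1$ are convergent series in $\cosh\frac{(2k+1)\pi u}{2}$. Their lowest harmonics are (Appendix C)
\begin{equation}\label{harm}
\mathcal E=m\cosh\frac{\pi u}{2}+\dots,\qquad
\rho_0=\frac m2\cosh\frac{\pi u}{2}+\dots,\qquad
\Lambda\rho_0+\rho_1=\frac{mR}{2}\cosh\frac{\pi u}{2}+\dots\,.
\end{equation}
This defines $m$ and $R$ at any coupling. They are the mass gap of \cite{BK1} and the length parameter of \cite{F}.

When $g\to\infty$ with $(L-2)/(mR)$ fixed, the higher harmonics and the back-reaction of the holes on the driving term are exponentially small corrections \cite{BK1,F}. The hole equations then become the Bethe--Yang equations for $L-2$ particles of the $O(6)$ model on a circle of length $2R$ \cite{BR}. In terms of their energy,
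\begin{equation}
\Delta-M=2+\gamma_2+E_{O(6)}(m,2R,L-2)+\dots\,.
\end{equation}

The lowest harmonic of \eqref{vac} gives
\begin{equation}\label{meq}
\frac{\dot m}{m}=\frac\pi8\big(\dot B-(R-\Lambda)\dot f\,\big),\qquad
\frac{\ddot m}{m}-\pi^2=\frac\pi8\big(\ddot B-(R-\Lambda)\ddot f\,\big).
\end{equation}
The first equation is the first relation in \eqref{R}. Subtracting its derivative from the second equation gives the other. Neither involves an expansion in $g$.

At strong coupling $\dot m/m\to-\pi$, and we can eliminate $m$ between the two relations,
\begin{equation}\label{iter}
R=\Lambda+\frac{1}{\dot f}\bigg(\dot B+8\sqrt{1+\frac{\dot f\dot R}{8\pi}}\ \bigg).
\end{equation}
Each iteration of \eqref{iter} produces one more order in $1/g$. Let $\hat g=g-\frac{3\log2}{4\pi}$ and let $\mathrm K$ be Catalan's constant. From \cite{BKK,FZ},
\begin{align}
f&=4\hat g-\frac{\mathrm K}{4\pi^2\hat g}-\frac{27\zeta_3}{2^9\pi^3\hat g^2}+\dots,\nonumber\\
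B&=\Big(\log\frac{2}{\hat g}-\gamma_E\Big)f-4\hat g-1+\frac{\mathrm K}{2\pi^2\hat g}-\frac{9\zeta_3}{2^8\pi^3\hat g^2}+\dots,
\end{align}
and we obtain
\begin{equation}\label{Rexp}
R=\log\frac{2M}{\hat g}-\frac{1}{2\pi\hat g}+\frac{3-\mathrm K}{16\pi^2\hat g^2}
+\frac{128\,\mathrm K+63\zeta_3-288}{2048\pi^3\hat g^3}+\mathcal O(\hat g^{-4}).
\end{equation}
As a check, we insert \eqref{Rexp} in \eqref{meq} and integrate,
\begin{equation}
m\propto\hat g^{1/4}e^{-\pi g}\Big(1+\frac{3}{32\pi\hat g}+\frac{16\,\mathrm K-63}{2048\pi^2\hat g^2}+\dots\Big).
\end{equation}
These are the corrections to the mass gap found in \cite{BK2} by solving the BES equation.

\subsection{The semiclassical string}

Finally we take $g\to\infty$ at fixed $x=(1-\mu^2)^{-1/2}$. In this regime both components of $\bo$ are known to one loop from the folded string \cite{GSSV}, which provides an independent test of \eqref{W12} and \eqref{W3}. In this subsection we assume expansions of the form
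\begin{equation}\label{ansatz}
a=g\Big(x+\frac1x\Big)+c\log g+a_1(x)+\dots,\qquad \xi^2=2\pi x\big(g+\kappa(x)+\dots\big),
\end{equation}
which may be differentiated term by term. The leading term of $a$ is the classical branch point.

We show in Appendix D that all three relations hold classically. At one loop they are three equations for the two functions $a_1$, $\kappa$ and the constant $c$. They are compatible for all $x$, and give $c=\frac{1}{2\pi}$ and
\begin{equation}\label{kappa}
\pi\kappa=\frac{V-x^2U-x+1}{4}+\frac{1}{2(x^2+1)},
\end{equation}
where
\begin{equation}
U=\log\frac{x^4}{(x-1)(x+1)^2\sqrt{x^2+1}},\qquad V=\log\frac{x-1}{\sqrt{x^2+1}}.
\end{equation}
The Casimir part of $F^{(1)}$ is then
\begin{equation}\label{casimir}
-\frac{\xi^2}{6}\p_j^2F=-\frac{\pi}{12x^2}\Big[1+\frac{1}{2\pi g}\Big((x^2-1)U+x-1-\frac{1}{x+1}-\frac{1}{x^2+1}\Big)+\dots\Big].
\end{equation}
The first term is the one-loop finite size correction of \cite{GRRT,GSSV}, which was not used as input. The second is a two-loop prediction, subject to \eqref{ansatz}.

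\section{Conclusions}

In the generalised scaling limit the coupling acts as a second Fermi rapidity. This leads to three Wronskian relations between the leading and subleading solutions, which can be integrated at any coupling and density. Together with the recursion of Appendix B they reduce the entire $1/\log M$ expansion of the asymptotic Bethe ansatz to quadratures of the leading order. They also fix the length of the $O(6)$ model exactly.

The strong coupling transseries of $f$ and $m$ have recently been obtained \cite{BBP}. By \eqref{R} they should determine those of $R$ and $B$, and it would be useful to work these out. A direct worldsheet computation of \eqref{casimir} would test both the expansion \eqref{ansatz} and the absence of wrapping at this order. At one loop, wrapping is exponentially small in $L$ when $j\neq0$ \cite{GSSV}, but we have no proof of this at finite coupling. One could also try to extend the argument to states with several Fermi seas, including the spiky strings.

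\appendix

\section{The linear system}

In our notation, the equations in Section 3 of \cite{F} are
\begin{align}
\int_0^\infty\frac{dt}{t}J_{2k-1}\big[n\gamma_++(1+n)\gamma_-\big]&=h_{2k-1}+\tfrac12\delta_{k1}(\Lambda+2\log2),\nonumber\\
\int_0^\infty\frac{dt}{t}J_{2k}\big[(1+n)\gamma_+-n\gamma_-\big]&=h_{2k},\label{modes}\\
h_k&=\int_0^\infty dt\,\Big[\frac{J_k}{4gt}\big(LnJ_0-s\hat\rho\big)-\tfrac12\delta_{k1}s\Big],\nonumber
\end{align}
together with
\begin{equation}\label{dens}
\pi\rho(u)=2(\Lambda+2\log2)-\int_0^\infty dt\,\big[\cos(ut)(s\Phi+n\hat\rho)+2s\big],\qquad
\Phi=4g(\gamma_++\gamma_-)-LJ_0.
\end{equation}
Here $J_k$ and $\gamma_\pm$ have argument $2gt$, and $\gamma_\pm$ are Neumann series in $J_k$ with $k\ge1$. The anomalous dimension is $2\Phi'(0)$. In \cite{F} the sum over holes is replaced by an integral. Keeping the sum makes the equations valid to all orders in $1/\Lambda$ \cite{FGR2}.

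With our convention $\int_0^\infty s\,dt=2\log2$, so \eqref{dens} is \eqref{e3}. The functions $J_k(2gt)/t$ are proportional to the cosine or sine transforms of $\sqrt{4g^2-u^2}\,U_{k-1}(u/2g)$, where $U_k$ are Chebyshev polynomials of the second kind. Using $\int_0^\infty J_0J_{2k}\,dt/t=0$, we see that \eqref{modes} are the projections of \eqref{e1} and \eqref{e2} on this complete set.

Take as unknowns $L$, the coefficients $c_k$ with $k\ge1$, and $\rho(ay)$ for $|y|\le1$. By orthogonality of the Bessel functions, the $k$th projection consists of $c_k/2k$ and of integrals containing $n$ or $s$. The latter decay exponentially in $k$, as follows from $|J_k(z)|\le e^{-k\tau+z\sinh\tau}$ for small $\tau>0$. The kernels in \eqref{e3} are analytic, and the condition on $\hat\rho(0)$ adds a single equation for $L$. The system is thus the identity plus a trace class operator that depends analytically on $(g,a)$.

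At $a=0$ a solution without sources has $L=0$. Pairing \eqref{e1} with $\Phi_-/t$ and \eqref{e2} with $\Phi_+/t$ gives
\begin{equation}
\int_0^\infty\frac{dt}{t}(1+n)\big(\Phi_+^2+\Phi_-^2\big)=0.
\end{equation}
Hence $\Phi=0$ and $\rho=0$, so the determinant is non-zero at $a=0$ for every $g>0$.

\section{Higher orders in $1/\log M$}

Let $G(u,v)$ be the density of the solution with $\Lambda=\nu=0$ and $\sigma=\delta_{\pm v}$. By linearity
\begin{equation}\label{rhoexact}
\rho(u)=\Lambda\rho_0(u)+\rho_1(u)+\tfrac12\sigma[G(u,\cdot)].
\end{equation}
Since $\sigma=\mathcal O(1/\Lambda)$, equations \eqref{EM} and \eqref{rhoexact} can be iterated, and \eqref{green} then gives $L$ and $E$ as series in $1/\Lambda$. Each coefficient is a polynomial in $1/\rho_0(a)$ and in finitely many $u$- and $v$-derivatives of $\br$, $G$ and $q^Q$ at $u=v=a$. Eliminating $a$ requires only Taylor expansion. It therefore suffices to compute these boundary derivatives.

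\emph{The densities.} For $Q=L,E$, equation \eqref{dg} is a pair of linear equations for $\br(u)$. Its determinant is $\bE_g\wedge\bL_g=-\frac{32}{\pi}\xi^2\mu_a$. Thus $\p_u^k\br(a)$ is given by the $g$-derivatives of the two functions $q^Q_k\equiv\p_u^kq^Q|_{u=a}$.

\emph{The resolvent.} As in Section 3.2, differentiation in $a$ gives $\p_a\rho_0(u)=\rho_0(a)G(u,a)$ and $\p_aG(u,v)=G(u,a)G(a,v)$. The functions $G_k(u)=\p_v^kG(u,v)|_{v=a}$ therefore satisfy
\begin{equation}
G_0(u)=\frac{\p_a\rho_0(u)}{\rho_0(a)},\qquad G_{k+1}(u)=\p_aG_k(u)-G_0(u)G_k(a).
\end{equation}
For any function $h(u;a)$ with boundary derivatives $h_k$, the boundary derivatives of $\p_ah$ are $\p_ah_k-h_{k+1}$. So the boundary derivatives of $G$ follow from those of $\rho_0$.

\emph{The dressed charges.} We know $q_0^L=\xi$ and $q_0^E=\mu\xi$. The solutions $\Box Y^Q$ and $\p_aY^Q$ have $\sigma=\frac2\pi(\p_aq^Q_0)\delta_{\pm a}$ and $\sigma=\frac1\pi q^Q_0\delta_{\pm a}$, respectively. Define
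\begin{equation}
\mathcal D^Q=\tfrac14\p_g^2+\p_a^2-2(\p_a\log q_0^Q)\,\p_a.
\end{equation}
Then $(\mathcal D^Q-\p_u^2)Y^Q$ has $\sigma=0$, and uniqueness gives $(\mathcal D^Q-\p_u^2)q^Q=-\frac\pi4(\mathcal D^Q\bQ)\wedge\br$. Take $k$ derivatives in $u$ and set $u=a$. The terms with $q^Q_{k+2}$ cancel, leaving
\begin{equation}\label{transport}
2q_0^Q\,\p_a\Big(\frac{q^Q_{k+1}}{q^Q_0}\Big)=\mathcal D^Qq^Q_k+\frac\pi4(\mathcal D^Q\bQ)\wedge\p_u^k\br(a).
\end{equation}
This determines $q^L_{k+1}$ and $q^E_{k+1}$ from $q^L_k$ and $q^E_k$ by one quadrature each.

The integration constants follow from $q^Q(-a)=q^Q(a)$, which for small $a$ reads
\begin{equation}
\sum_{l\ge1}\frac{(-2a)^l}{l!}\,q^Q_l(g,a)=0.
\end{equation}
The coefficient of $a^{k+1}$ expresses $q^Q_{k+1}(g,0)$ through the functions $q_l^Q$ with $l\le k$. This closes the recursion.

\section{The mass parameter}

For completeness we derive \eqref{harm}, following \cite{BK1,Basso}. The functions
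\begin{equation}
k_1(v)=\frac{\cosh\frac{\pi v}{2}}{\sqrt2\cosh\pi v},\qquad k_2(v)=\frac{\sinh\frac{\pi v}{2}}{\sqrt2\cosh\pi v}
\end{equation}
have cosine and sine transforms $\cosh\frac t2/\cosh t$ and $\sinh\frac t2/\cosh t$, respectively. Subtracting $\int dv\,[k_1(v-u)w_1(v)+k_2(v-u)w_2(v)]$ from \eqref{e3} removes $\Phi$ from the left hand side,
\begin{equation}\label{o6}
\pi\rho(u)-\int_0^\infty dt\,\frac{e^t+1}{e^{2t}+1}\,\hat\rho\cos(ut)
=\alpha-\beta-\int_{|v|>2g}dv\,\big[k_1(v-u)\tilde w_1+k_2(v-u)\tilde w_2\big].
\end{equation}
Here $\tilde w_1=w_1-2\Lambda+\alpha$ and $\tilde w_2=w_2-2\beta v$ vanish for $|v|<2g$. The kernel on the left is that of the $O(6)$ model. For $|u|<2g$ we can expand $k_{1,2}$ in exponentials. The right hand side becomes
\begin{equation}
\alpha-\beta+\sum_{k\ge0}C_k\cosh\frac{(2k+1)\pi u}{2},\qquad
C_0=-\sqrt2\int_{2g}^\infty dv\,e^{-\pi v/2}(\tilde w_1+\tilde w_2).
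\end{equation}
The constant $\alpha-\beta$ vanishes for $X_0$, $X_1$ and $Y^E$.

Now set $a=0$, so that $X_0$ is the BES solution, and define $m$ by $C_0[X_0]=\pi m/2$. From $X_0$ form the soft functions $\Phi^Y_+=\Phi_-/t$ and $\Phi^Y_-=-\Phi_+/t$. They obey $\p_vw_1^Y=w_2$ and $\p_vw_2^Y=w_1$. On the interval, $w_1^Y$ is therefore constant and $w_2^Y=2v$, so by uniqueness these functions belong to $Y^E$. It follows that $\p_v(\tilde w_1^Y+\tilde w_2^Y)=\tilde w_1+\tilde w_2$. An integration by parts gives $C_0[Y^E]=\frac2\pi C_0[X_0]=m$, as stated in \eqref{harm}.

\section{The one-loop string}

In this appendix the variables are $(g,\mu)$. A dot denotes $\p_g$, and a prime denotes $\p_\mu=x^2\ell\,\p_x$ with $\ell=\sqrt{x^2-1}$. Then $\bP=\dot\bo$ and $\bL=-\bo'$, and the relations \eqref{W12} and \eqref{W3} become
\begin{equation}\label{Wmu}
\dot\bo\wedge\bo''=-\frac8\pi\xi^2\dot a,\qquad
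\dot\bo\wedge\dot\bo'=-\frac8\pi\xi^2\,\frac{\dot a^2-4}{a'},\qquad
\dot\bo'\wedge\bo''=-\frac8\pi\xi\,(a'\dot\xi-\dot a\xi').
\end{equation}
The Legendre transform of the string energy in \cite{GSSV}, equations (2.4)--(2.6), (3.13) and (3.14), is
\begin{equation}
\omega_0=\frac{4g}{x}+\varphi+\dots,\qquad
\omega_1=\omega_0\Big(\log\frac{2}{gx}-\gamma_E\Big)-\frac{4g}{x}+\psi+\dots,
\end{equation}
with
\begin{equation}
\pi\varphi=xU+\frac Vx+1-\frac1x,\qquad
\pi\psi=-\frac2x(U+V)+4\,\mathrm{arccot}\,x-4\mu\arccos\mu.
\end{equation}
At leading order the left hand sides of \eqref{Wmu} are $-16g(x^2+1)$, $-16\ell/x$ and $16g\ell x$. The right hand sides take the same values for $a=g(x+1/x)$ and $\xi^2=2\pi gx$.

At the next order write $a'=\ell^3(g+b(x))$ and $\chi=\psi'-x\ell\varphi$. The three relations read
\begin{align}
4(x^2+1)\kappa+4cx&=\ell\varphi'+x^3\varphi-\frac{\chi'+2\varphi''}{x},\label{s1}\\
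b&=\kappa+\frac{2cx(x^2+1)}{\ell^4}-\frac14\Big(x\varphi+\frac{\varphi'}{\ell}\Big),\label{s2}\\
2(x^2+1)\p_x(x\kappa)-2\ell^2b+2cx&=-\frac{\varphi'}{\ell}-\frac{\chi'+\varphi''}{x}.\label{s3}
\end{align}
The derivatives that enter are
\begin{align}
\pi\varphi'&=\ell\Big[x^2U-V+1-x+\frac{2x^2}{x+1}\Big],\nonumber\\
\pi\varphi''&=x^3\Big[(3x^2-2)U-V+3x-3-\frac{4}{x^2+1}-\frac{2}{x+1}\Big],\\
\pi\chi'&=x^3\big[(4-3x^2)U+V\big]+x(x-1)(4-3x^2)+\frac{8x^3}{x^2+1}-\frac{4x^2}{x+1}.\nonumber
\end{align}
Equations \eqref{s1} and \eqref{s2} give $\kappa$ and $b$ in terms of $c$. The pole of \eqref{s3} at $x=1$ cancels only for $c=\frac1{2\pi}$, and this value yields \eqref{kappa}. Both sides of \eqref{s3} are then equal to
\begin{equation}
\frac1\pi\Big[V-3x^2U-3(x-1)+\frac{4}{x^2+1}-\frac{4}{x+1}\Big],
\end{equation}
so the third relation holds for all $x$. Finally, $\p_j^2F=-1/\omega_0''=1/(4gx^3-\varphi''+\dots)$ gives \eqref{casimir}.

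\begin{thebibliography}{99}\small
\bibitem{BES} N.~Beisert, B.~Eden and M.~Staudacher, \emph{Transcendentality and crossing}, hep-th/0610251.
\bibitem{FZ} L.~Freyhult and S.~Zieme, \emph{The virtual scaling function of AdS/CFT}, arXiv:0901.2749.
\bibitem{FGR1} D.~Fioravanti, P.~Grinza and M.~Rossi, \emph{Beyond cusp anomalous dimension from integrability}, arXiv:0901.3161.
\bibitem{BGK} A.~V.~Belitsky, A.~S.~Gorsky and G.~P.~Korchemsky, \emph{Logarithmic scaling in gauge/string correspondence}, hep-th/0601112.
\bibitem{FTT} S.~Frolov, A.~Tirziu and A.~A.~Tseytlin, \emph{Logarithmic corrections to higher twist scaling at strong coupling from AdS/CFT}, hep-th/0611269.
\bibitem{AM} L.~F.~Alday and J.~Maldacena, \emph{Comments on operators with large spin}, arXiv:0708.0672.
\bibitem{FRS} L.~Freyhult, A.~Rej and M.~Staudacher, \emph{A generalized scaling function for AdS/CFT}, arXiv:0712.2743.
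\bibitem{FIR} D.~Fioravanti, G.~Infusino and M.~Rossi, \emph{On the high spin expansion in the $sl(2)$ $\mathcal N=4$ SYM theory}, arXiv:0901.3147.
\bibitem{FGR2} D.~Fioravanti, P.~Grinza and M.~Rossi, \emph{On the logarithmic powers of $sl(2)$ SYM$_4$}, arXiv:0911.2425.
\bibitem{GRRT} S.~Giombi, R.~Ricci, R.~Roiban and A.~A.~Tseytlin, \emph{Two-loop $AdS_5\times S^5$ superstring: testing asymptotic Bethe ansatz and finite size corrections}, arXiv:1010.4594.
\bibitem{GSSV} N.~Gromov, D.~Serban, I.~Shenderovich and D.~Volin, \emph{Quantum folded string and integrability: from finite size effects to Konishi dimension}, arXiv:1102.1040.
\bibitem{BK1} B.~Basso and G.~P.~Korchemsky, \emph{Embedding nonlinear $O(6)$ sigma model into $\mathcal N=4$ super-Yang--Mills theory}, arXiv:0805.4194.
\bibitem{F} L.~Freyhult, \emph{Generalised scaling at subleading order}, arXiv:1110.6429.
\bibitem{BB} B.~Basso and A.~V.~Belitsky, \emph{L\"uscher formula for GKP string}, arXiv:1108.0999.
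\bibitem{FR} D.~Fioravanti and M.~Rossi, \emph{TBA-like equations and Casimir effect in (non-)perturbative AdS/CFT}, arXiv:1112.5668.
\bibitem{BR} B.~Basso and A.~Rej, \emph{Bethe Ans\"atze for GKP strings}, arXiv:1306.1741.
\bibitem{KBI} V.~E.~Korepin, N.~M.~Bogoliubov and A.~G.~Izergin, \emph{Quantum Inverse Scattering Method and Correlation Functions}, Cambridge University Press (1993).
\bibitem{Ris} Z.~Ristivojevic, \emph{Method of difference-differential equations for some Bethe ansatz solvable models}, arXiv:2212.07480.
\bibitem{BBV} Z.~Bajnok, J.~Balog and I.~Vona, \emph{The full analytic trans-series in integrable field theories}, arXiv:2212.09416.
\bibitem{BelK} A.~V.~Belitsky and G.~P.~Korchemsky, \emph{Octagon at finite coupling}, arXiv:2003.01121.
\bibitem{BKK} B.~Basso, G.~P.~Korchemsky and J.~Kota\'nski, \emph{Cusp anomalous dimension in maximally supersymmetric Yang--Mills theory at strong coupling}, arXiv:0708.3933.
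\bibitem{BK2} B.~Basso and G.~P.~Korchemsky, \emph{Nonperturbative scales in AdS/CFT}, arXiv:0901.4945.
\bibitem{BBP} Z.~Bajnok, B.~Boldis and D.~le~Plat, \emph{The full strong coupling expansion of the cusp anomalous dimension and the $O(6)$ mass gap}, arXiv:2603.17943.
\bibitem{Basso} B.~Basso, \emph{Exciting the GKP string at any coupling}, arXiv:1010.5237.
\end{thebibliography}

\end{document}
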